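\documentclass{amsart}

\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\OO{{\mathcal O}}
\def\Oh{\widehat{\mathcal O}}
\def\div{{\rm div}}
\def\id{{\rm id}}
\def\Cl{{\rm Cl}}
\def\Spec{{\rm Spec}\,}
\def\cone{{\rm cone}}
\def\b#1{\overline{#1}}

\begin{document}

\title{Categorical quotients of normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for an action of an
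algebraic group on a normal variety to have a categorical quotient in
Mumford's sense, that is, one which is universal among all schemes. The
group need not be reductive, connected or affine. The main tool is a
decomposition of invariant morphisms governed by faces of cones of
invariant divisors. If the divisor class group has finite rank, then one
canonical morphism is locally universal, and the only obstruction to a
quotient is topological. For subtorus actions on toric varieties we
obtain a finite test on the fan. The same test decides existence among
prevarieties, among schemes and among algebraic spaces.
\end{abstract}

\maketitle

\section*{Introduction}

Let an algebraic group $G$ act on a variety $X$. According to
Mumford~\cite[Definition~0.5]{Mu}, a {\it categorical quotient\/} is an
invariant morphism $X \to Y$ to a scheme through which every invariant
morphism from $X$ to a scheme factors uniquely. This is the weakest of
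the usual notions of a quotient. Nevertheless, it may fail to exist
already for $\KK^*$-actions on smooth toric varieties~\cite{AH3}.

The standard existence theorems produce good or geometric quotients and
deduce the universal property from their additional structure,
see~\cite{Mu}, \cite{KM}, \cite{Ko} and~\cite{Al}. They do not apply if
distinct closed orbits have to be identified. Another line of work
changes the category. Bia\l ynicki-Birula~\cite{BB} and Arzhantsev,
Celik and Hausen~\cite{ACH} admit constructible sets as quotient spaces.
For subtorus actions on toric varieties, A'Campo-Neuen and Hausen
construct quotients among toric varieties~\cite{AH1} and among toric
prevarieties~\cite{AH2}, and in~\cite{AH4} they settle the existence
question among divisorial varieties. Sufficient conditions for
arbitrary separated targets are given in~\cite{AH3} and~\cite{AC}. The
article~\cite{AH4} closes by asking for a criterion without the
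assumption of divisoriality.

Here we treat the existence question in Mumford's original form, for
any group and any normal $X$. Thus our targets need not be separated.
The problem in~\cite{AH4} is worded for separated targets; by the
examples of~\cite{AH3}, neither kind of quotient implies the existence
of the other, and we make no claim about the separated one.

To a point $x \in X$ we attach the cone $\omega(x)$ generated by the
classes of the effective invariant divisors avoiding $x$. A {\it
coherent family\/} $\lambda$ selects a face of each $\omega(x)$ in such
a way that, locally on $X$, these faces are generated by a single
divisor. Each such family defines an invariant morphism
$$ p_\lambda \colon X \to Q $$
to a scheme glued from spectra of rings of invariants. Call an invariant
morphism {\it monotone\/} if the inverse image of every irreducible
closed set is nonempty and connected modulo $G$. Our main result is the
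following, see Theorem~\ref{main} and Proposition~\ref{greatest}:

\begin{introthm}
A normal $G$-variety $X$ has a categorical quotient if and only if there
is a greatest coherent family $\lambda$ and $p_\lambda$ is a monotone
morphism $\pi$ to a quasiseparated scheme followed by a local
isomorphism. Then $\pi$ is the quotient. The greatest coherent family
exists whenever $\Cl(X)$ has finite rank.
\end{introthm}

No finite generation of invariants is assumed. If $G$ is reductive and
$X$ has a finitely generated Cox ring, the criterion becomes simpler:
the space of connected components of the fibres of $p_\lambda$, taken
modulo $G$, has to be locally homeomorphic to $Q$. In this case a
categorical quotient is automatically of finite type, see
Corollary~\ref{fingen}. This covers all invariant open subsets of
representations.

For a subtorus action on a toric variety, we arrive at two conditions on
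the fan, which can be checked by a finite procedure. They are equivalent
to the existence of a categorical quotient in each of three categories:
prevarieties, schemes, and algebraic spaces, see Theorem~\ref{toric}.
The last case requires a different method, because an algebraic space
need not be covered by affine open subsets.

Sections~\ref{sec1} and~\ref{sec2} introduce coherent families and the
decomposition of invariant morphisms. The topological part of the
argument is contained in Section~\ref{sec3}, and Section~\ref{sec4}
gives the general criterion. In Section~\ref{sec5} we study maps from
toric varieties to algebraic spaces by means of formal functions. The
toric criterion and some examples follow in Section~\ref{sec6}.
Section~\ref{sec7} records a remaining question.

\section{Coherent families of faces}\label{sec1}

All schemes are defined over an algebraically closed field $\KK$ of
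arbitrary characteristic. A {\it prevariety\/} is an integral scheme of
finite type. Points are not assumed to be closed. A morphism is a {\it
local isomorphism\/} if it is an open embedding locally on the source.

In Sections~\ref{sec1} to~\ref{sec4}, we fix a (reduced) algebraic group
$G$ and a normal $G$-prevariety $X$. Invariance means invariance under
all elements of $G(\KK)$. For morphisms to schemes this agrees with the
usual notion, because $G \times X$ is reduced.

Let $C$ be the rational vector space obtained by tensoring with $\QQ$
the group of invariant Weil divisors modulo divisors of invariant
rational functions. For $x \in X$, let $\omega(x) \subset C$ be the
convex cone generated by the classes of all effective invariant divisors
whose support does not contain $x$. This is a variant of the orbit cones
of~\cite{BH}. A {\it face\/} of $\omega(x)$ is a subcone which contains
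$w, w' \in \omega(x)$ as soon as it contains $w+w'$. Every face is the
intersection of $\omega(x)$ with the linear span of that face.

We call an open set $U \subset X$ {\it basic\/} if its complement is the
support of a reduced invariant divisor $D_U$, possibly zero. Set
$B(U) := \OO(U)^G$. For $0 \ne a \in B(U)$, the set $U_a$ where $a$ is
invertible is again basic; we say that it is {\it principal\/} in $U$.
For $x \in U$, the smallest face of $\omega(x)$ containing $[D_U]$ is
$$ \langle U \rangle_x := \{ w \in \omega(x); \;
   n[D_U] - w \in \omega(x) \text{ for some } n > 0 \}. $$

\begin{lemma}\label{faces}
Let $U$ and $U'$ be basic neighbourhoods of $x$.
\begin{enumerate}
\item We have $\langle U' \rangle_x \subset \langle U \rangle_x$ if and
only if $x \in U_a \subset U'$ for some $a \in B(U)$.
\item We have $\langle U' \rangle_x = \langle U \rangle_x$ if and only
if some neighbourhood of $x$ is principal in both $U$ and $U'$.
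\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $n[D_U] - [D_{U'}] \in \omega(x)$. Clearing denominators,
we find $m>0$, an effective invariant divisor $E$ avoiding $x$, and an
invariant rational function $a$ with
$$ \div(a) = m D_{U'} + E - mn D_U. $$
Then $a \in B(U)$ and $x \in U_a \subset U'$. Conversely, given such an
$a$, the divisor $\div(a) + nD_U$ is effective with support
$X \setminus U_a$ for large $n$. So it avoids $x$ and is at least
$D_{U'}$. This proves~(i), and also the ``if'' part of~(ii).

If the two faces agree, take $a \in B(U)$ and $a' \in B(U')$ with
$x \in U_a \subset U'$ and $x \in U'_{a'} \subset U$. Since
$B(U_a) = B(U)_a$, we have $a' = b/a^n$ with $b \in B(U)$. Hence
$U_a \cap U'_{a'} = U_{ab}$ is principal in $U$, and by symmetry also
in $U'$.
\end{proof}

\begin{definition}
A {\it coherent family\/} $\lambda$ assigns to each $x \in X$ a face
$\lambda(x)$ of $\omega(x)$, subject to the following condition. Every
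point has an invariant open neighbourhood $W$, contained in a basic set
$U$, such that $\lambda(x) = \langle U \rangle_x$ for all $x \in W$. We
call $(W,U)$ a {\it chart\/} of $\lambda$.
\end{definition}

For example, the single chart $(X,X)$ defines a coherent family. We
order coherent families by pointwise inclusion. Any two of them have a
common upper bound, given by the charts $(W \cap W', U \cap U')$.
Indeed, $\langle U \cap U' \rangle_x$ is the smallest face containing
$\langle U \rangle_x$ and $\langle U' \rangle_x$.

\begin{proposition}\label{greatest}
If $C$ has finite dimension, then there is a greatest coherent family.
This is the case if $\Cl(X)$ has finite rank.
\end{proposition}

\begin{proof}
Let $(W,U)$ be a chart of $\lambda$ and $x \in W$. Choose a basis
$w_1, \ldots, w_d \in \lambda(x)$ of the span of $\lambda(x)$. The
relations $w_i \in \omega(x)$ and $n[D_U] - w_i \in \omega(x)$ involve
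only finitely many divisors avoiding $x$, so they remain valid near $x$.
Consequently, the sets
$$ A_j(\lambda) := \{x \in X; \; \dim \lambda(x) \le j\},
   \qquad 0 \le j \le \dim C, $$
are closed. As $X$ is noetherian, there is a $\lambda$ for which this
tuple of sets is minimal. Given $\mu$, let $\lambda'$ be an upper bound
of $\lambda$ and $\mu$. By minimality, the faces
$\lambda(x) \subset \lambda'(x)$ have the same dimension for every $x$.
So they coincide, and $\mu \subset \lambda$.

For the second assertion, consider the rational functions $h$ with
invariant divisor. For such an $h$, the function $h(gx)/h(x)$ is a unit
on $G^0 \times X$. A unit on a product of irreducible varieties is a
product of units on the factors~\cite{Ro}. Hence
$h(gx) = \chi_h(g)h(x)$ with a character $\chi_h$ of $G^0$. If
$\chi_h=1$, the product of the translates of $h$ under $G/G^0$ is
invariant, and thus $\div(h)$ vanishes in $C$. The character group of
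$G^0$ is finitely generated. Therefore the kernel of
$C \to \Cl(X) \otimes \QQ$ has finite dimension.
\end{proof}

\section{Decomposition of invariant morphisms}\label{sec2}

We now pass from coherent families to morphisms and back. Quotients are
glued from spectra of invariants on complements of Weil divisors
in~\cite{Ha}. Extension of invariant functions over sets of codimension
two is used in~\cite{ACH} to verify universal properties. We combine
these two ideas.

For a basic set $U$, let $Q_U := \Spec B(U)$, and let
$p_U \colon U \to Q_U$ be the canonical morphism. If $P$ is principal in
$U$, then $Q_P$ is an open subscheme of $Q_U$ and $p_U^{-1}(Q_P) = P$.
Glue $Q_U$ and $Q_{U'}$ along the union of all $Q_P$, where $P$ is
principal in both $U$ and $U'$. If moreover $P'$ is principal in $U'$
and $U''$, then $P \cap P'$ is principal in all three sets. So the
cocycle condition holds, and we obtain a scheme
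$$ Q := \bigcup_U Q_U. $$

Let $\lambda$ be a coherent family. By Lemma~\ref{faces}~(ii), the maps
$p_U \vert_W$ belonging to its charts $(W,U)$ fit together to an
invariant morphism $p_\lambda \colon X \to Q$. By construction,
$p_\lambda$ is injective on local rings, and
\begin{equation}\label{preimage}
p_\lambda^{-1}(Q_U) \subset U \quad \text{for every basic set } U.
\end{equation}

\begin{remark}\label{germs}
Let $\pi \colon X \to Y$ be injective on local rings, where $Y$ is
covered by integral open subschemes. If two morphisms
$h, h' \colon Y \to Z$ satisfy $h \circ \pi = h' \circ \pi$ near $x$,
then they agree near $\pi(x)$. Indeed, they send $\pi(x)$ to the same
point and induce the same map of local rings there.
\end{remark}

Now let $f \colon X \to Z$ be an invariant morphism to any scheme. For
an affine open $V \subset Z$ meeting $f(X)$, remove from $X$ all prime
divisors disjoint from $f^{-1}(V)$. The result is the smallest basic set
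$U(V)$ containing $f^{-1}(V)$.

\begin{lemma}\label{family}
The face $\lambda_f(x) := \langle U(V) \rangle_x$ does not depend on the
affine neighbourhood $V$ of $f(x)$, and $\lambda_f$ is a coherent
family. Moreover, $\lambda_{h \circ f} \subset \lambda_f$ for every
morphism $h \colon Z \to Z'$, and $\mu \subset \lambda_{p_\mu}$ for
every coherent family $\mu$.
\end{lemma}

\begin{proof}
The complement of $f^{-1}(V)$ in $U(V)$ has codimension at least two. By
normality, $f^*$ maps $\OO(V)$ to $B(U(V))$. For $b \in \OO(V)$ with
$f(x) \in V_b$, we get $U(V_b) = U(V)_{f^*b}$. Two affine neighbourhoods
of $f(x)$ contain a common principal one. So independence follows from
Lemma~\ref{faces}, and the pairs $(f^{-1}(V), U(V))$ are charts.

To obtain the first inclusion, choose $V$ inside the inverse image of an
affine neighbourhood of $h(f(x))$. For the second, take a chart $(W,U)$
of $\mu$ and $V := Q_U$. Then~(\ref{preimage}) gives $U(V) \subset U$.
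\end{proof}

The next statement takes the place of the toric Decomposition Lemma
of~\cite{AH4}.

\begin{lemma}\label{decomp}
Let $f \colon X \to Z$ be an invariant morphism to a scheme, and let
$\lambda \supset \lambda_f$ be coherent. Then there are a dominant
invariant morphism $\pi' \colon X \to Y'$ to an integral, quasicompact
and quasiseparated scheme, a local isomorphism $e' \colon Y' \to Q$ and
a morphism $h \colon Y' \to Z$ with
$$ p_\lambda = e' \circ \pi', \qquad f = h \circ \pi'. $$
\end{lemma}

\begin{proof}
Given $x$, take an affine neighbourhood $V$ of $f(x)$ and a chart
$(W,U)$ of $\lambda$ around $x$. By Lemma~\ref{faces}, we may shrink the
chart so that $U \subset U(V)$ and $W \subset f^{-1}(V)$. Then $f^*$
maps $\OO(V)$ to $B(U)$. In this way we cover $X$ by finitely many
charts $(W_i,U_i)$ which come with morphisms
$h_i \colon Q_i := Q_{U_i} \to Z$ satisfying
$f = h_i \circ p_\lambda$ on $W_i$.

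By Remark~\ref{germs}, the maps $h_i$ and $h_j$ agree on a quasicompact
open set $Q_{ij} = Q_{ji} \subset Q_i \cap Q_j$ containing
$p_\lambda(W_i \cap W_j)$. Here we take $Q_{ii} = Q_i$. Replace $Q_{ij}$
by the union of all sets
$$ Q_{i i_1} \cap Q_{i_1 i_2} \cap \ldots \cap Q_{i_r j}. $$
There are only finitely many different ones. Each of them is
quasicompact, since it arises by successively intersecting two
quasicompact open subsets of an affine scheme. Now
$Q_{ij} \cap Q_{jl} \subset Q_{il}$ holds, and gluing the $Q_i$ along
the $Q_{ij}$ yields $Y'$. The maps $p_\lambda \vert_{W_i}$, the
inclusions $Q_i \subset Q$ and the $h_i$ glue to $\pi'$, $e'$ and $h$.
\end{proof}

\section{Monotone morphisms}\label{sec3}

Lemma~\ref{decomp} reduces the factorization problem to a question on
local isomorphisms, which is of a topological nature. A closed invariant
subset of $X$ is {\it $G$-connected\/} if it is nonempty and is not a
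disjoint union of two nonempty closed invariant subsets.

\begin{definition}
An invariant morphism $\pi \colon X \to Y$ is {\it monotone\/} if
$\pi^{-1}(\Gamma)$ is $G$-connected for every irreducible closed subset
$\Gamma \subset Y$.
\end{definition}

\begin{lemma}\label{doubling}
A categorical quotient $\pi \colon X \to Y$, taken among schemes or
among prevarieties, is monotone.
\end{lemma}

\begin{proof}
As $X$ is irreducible, we may assume $\Gamma \ne Y$. Glue two copies of
$Y$ along $Y \setminus \Gamma$, and let $r \colon Y^+ \to Y$ be the
resulting map. The two inclusions $Y \to Y^+$ differ, so they differ
after composition with $\pi$. Thus $\pi^{-1}(\Gamma) \ne \emptyset$.

Suppose that $\pi^{-1}(\Gamma)$ is the disjoint union of closed
invariant sets $F_1$ and $F_2$. Sending $X \setminus F_2$ to the first
copy and $X \setminus F_1$ to the second, we lift $\pi$ to an invariant
morphism $X \to Y^+$. It has the form $s \circ \pi$, and
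$r \circ s = \id$ by uniqueness. The connected set $s(\Gamma)$ lies in
one of the two copies of $\Gamma$. Hence $F_1$ or $F_2$ is empty.
\end{proof}

In the opposite direction we have the following lifting property. It is
modelled on a topological lemma of Gabber~\cite{Ga} about restricting
sections of sheaves to a closed subspace.

\begin{lemma}\label{section}
Let $\pi \colon X \to Y$ be monotone, where $Y$ is quasiseparated. Let
$r \colon E \to Y$ be a local isomorphism, and let
$\varphi \colon X \to E$ be an invariant morphism with
$r \circ \varphi = \pi$. Then $\varphi = s \circ \pi$ holds with a
section $s$ of $r$.
\end{lemma}

\begin{proof}
Let $y \in Y$ have closure $\Gamma$. Each point of $r^{-1}(\Gamma)$ has
precisely one generization lying over $y$, and this generization is a
locally constant function of the point. Since $\pi^{-1}(\Gamma)$ is
$G$-connected, all points of $\varphi(\pi^{-1}(\Gamma))$ have the same
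generization $s(y)$ over $y$. This defines a set-theoretical section $s$
which respects generization and satisfies $s \circ \pi = \varphi$. It
suffices to show that for every section $t$ of $r$ over an affine open
$V \subset Y$, the set
$$ N := \{ y \in V; \; s(y) \ne t(y) \} $$
is closed in $V$. Note that $N$ is stable under specialization in $V$.

Cover $X$ by finitely many open sets $W_i$ on which
$\varphi = s_i \circ \pi$, with sections $s_i$ over affine open sets
$V_i \supset \pi(W_i)$. Let $A_i \subset V_i$ be the set of all
generizations of points of $\pi(W_i)$. Then the $A_i$ cover $Y$, and
$s = s_i$ on $A_i$. Hence
$$ N = \bigcup_i \bigl( A_i \cap
   \{y \in V \cap V_i; \; s_i(y) \ne t(y)\} \bigr). $$
As $\pi(W_i)$ is quasicompact, $A_i$ is the intersection of the
quasicompact open sets containing $\pi(W_i)$. Since $Y$ is
quasiseparated, it follows that $N$ is closed in the constructible
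topology of $V$. Such a set is closed if it is stable under
specialization, see~\cite[Tag~0903]{St}.
\end{proof}

For targets of finite type, monotonicity has a more familiar form. In
this setting we look only at closed points. We say that $\pi$ is {\it
submersive\/} if it is surjective and $Y(\KK)$ carries the quotient
topology of $X(\KK)$.

\begin{lemma}\label{submersive}
An invariant morphism $\pi \colon X \to Y$ to a prevariety is monotone
if and only if it is submersive and its closed fibres are $G$-connected.
\end{lemma}

\begin{proof}
Let $\pi$ be monotone. The condition on the fibres is clear. Let
$A \subset Y(\KK)$ have a closed inverse image. Then $A$ is
constructible. If $A$ were not closed, there would be an irreducible
closed curve $\Gamma$ such that $\Gamma \setminus A$ is finite and
nonempty. The inverse images of $\Gamma \cap A$ and
$\Gamma \setminus A$ would be closed, and would disconnect
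$\pi^{-1}(\Gamma)$.

Conversely, if the fibres are $G$-connected, then a partition of
$\pi^{-1}(\Gamma)$ into closed invariant sets comes from a partition of
$\Gamma$. If $\pi$ is submersive, the members of the latter are closed.
\end{proof}

\section{Existence of categorical quotients}\label{sec4}

We are ready for the general criterion.

\begin{theorem}\label{main}
For an algebraic group $G$ and a normal $G$-prevariety $X$, the
following are equivalent:
\begin{enumerate}
\item The action has a categorical quotient among all schemes.
\item There is a greatest coherent family $\lambda$, and
$p_\lambda = e \circ \pi$ holds with a monotone morphism
$\pi \colon X \to Y$ to a quasiseparated scheme and a local isomorphism
$e \colon Y \to Q$.
\end{enumerate}
Any $\pi$ as in~{\rm (ii)} is the categorical quotient. The quotient
space is integral and quasicompact.
\end{theorem}

\begin{proof}
Assume~(ii), and let $f \colon X \to Z$ be invariant. Since
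$\lambda_f \subset \lambda$, Lemma~\ref{decomp} gives
$f = h \circ \pi'$ with $\pi' \colon X \to Y'$. Apply
Lemma~\ref{section} to the local isomorphism $Y \times_Q Y' \to Y$ and
the morphism $(\pi,\pi')$. It shows that $\pi'$, and hence $f$, factors
through $\pi$. By Remark~\ref{germs}, two factorizations agree on an
open set containing $\pi(X)$. This set is all of $Y$, because the
closure of any point meets $\pi(X)$.

Now let $\pi \colon X \to Y$ be a categorical quotient. It is monotone
by Lemma~\ref{doubling}. For every coherent family $\mu$, the morphism
$p_\mu$ factors through $\pi$, and Lemma~\ref{family} yields
$$ \mu \subset \lambda_{p_\mu} \subset \lambda_\pi. $$
So $\lambda := \lambda_\pi$ is the greatest coherent family. Write
$\pi = h \circ \pi'$ and $p_\lambda = e' \circ \pi'$ as in
Lemma~\ref{decomp}. The universal property provides
$a \colon Y \to Y'$ with $\pi' = a \circ \pi$ and $h \circ a = \id$.
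Being a section, $a$ is a locally closed embedding. It is dominant and
$Y'$ is reduced, so $a$ is an open embedding. Thus $Y$ is integral and
quasiseparated, and $e := e' \circ a$ is as required. Finally,
$Y = h(Y')$ is quasicompact.
\end{proof}

\begin{remark}
The points of $Y$ can be read off from $p_\lambda$. If $q \in Q$ has
closure $\Gamma$, then the connected components of $e^{-1}(\Gamma)$ are
the closures of the points over $q$. So $e^{-1}(q)$ is the set of
$G$-connected components of $p_\lambda^{-1}(\Gamma)$.
\end{remark}

\begin{corollary}\label{fingen}
Suppose that $\Cl(X)$ has finite rank and all algebras $B(U)$ are
finitely generated. This holds if $G$ is reductive and $X$ has a
finitely generated divisor class group and Cox ring. Let $\lambda$ be
the greatest coherent family, and let $\Pi$ be the set of $G$-connected
components of the closed fibres of $p_\lambda$, with the quotient
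topology of $X(\KK)$. Then the following are equivalent:
\begin{enumerate}
\item The action has a categorical quotient among all schemes.
\item The action has a categorical quotient among prevarieties.
\item The map $\Pi \to Q(\KK)$ is a local homeomorphism.
\end{enumerate}
In this case both quotients are the same normal prevariety, and $\Pi$ is
its space of closed points.
\end{corollary}

\begin{proof}
The algebra $\OO(U)$ is the degree zero part of the localization of the
Cox ring at the canonical section of $D_U$. So, for a finitely generated
Cox ring and reductive $G$, both $\OO(U)$ and $B(U)$ are finitely
generated.

Under our hypothesis, the schemes $Y'$ of Lemma~\ref{decomp} are normal
prevarieties. A quotient as in~(i) is open in such a $Y'$, so (i)
implies~(ii). Given a quotient $\pi \colon X \to Y$ as in~(ii), apply
Lemma~\ref{decomp} to $\lambda \supset \lambda_\pi$. As in the preceding
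proof, $\pi$ is monotone and $p_\lambda = e \circ \pi$ with a local
isomorphism $e$. The fibres of $e$ are discrete, so
Lemma~\ref{submersive} identifies $Y(\KK)$ with $\Pi$. This gives~(iii).

If~(iii) holds, pull back the structure sheaf of $Q$ to $\Pi$. This
defines a prevariety $Y$ and a morphism $X \to Y$, which is monotone by
Lemma~\ref{submersive}. Now Theorem~\ref{main} gives~(i).
\end{proof}

\section{Toric varieties and formal functions}\label{sec5}

From now on, $X$ is the toric variety of a fan $\Delta$ in a lattice
$N$, with big torus $T$ and dual lattice $M$, see~\cite{Fu}. For
$\sigma \in \Delta$ we write $X_\sigma$, $x_\sigma$, $O_\sigma$ and
$V(\sigma)$ for the affine chart, the distinguished point, its orbit and
the orbit closure. Cones are rational and polyhedral, but may contain
lines. The linear span of a cone $\tau \subset N_\QQ$ determines a
subtorus $S_\tau \subset T$. We consider the action of $H = S_L$, where
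$L \subset N_\QQ$ is a linear subspace.

We attach a cone $\tau_\sigma$ to each $\sigma \in \Delta$ by a
procedure of the kind used in~\cite{AH1} and~\cite{AH2}. Start with
$\tau_\sigma := \sigma + L$. For pairs $\varrho \prec \sigma$ in
$\Delta$, repeat the following steps until nothing changes:
\begin{itemize}
\item[(A)] Add $\tau_\varrho$ to $\tau_\sigma$.
\item[(B)] Add to $\tau_\varrho$ the smallest face of $\tau_\sigma$
containing $\varrho$.
\end{itemize}
All cones that occur are generated by $L$ and rays of $\Delta$, so the
procedure stops. Its result is the smallest family stable under both
steps. Moreover, both steps preserve the inclusions of relative
interiors $\sigma^\circ \subset \tau_\sigma^\circ$. Hence, at the end,
$\tau_\varrho$ equals the smallest face of $\tau_\sigma$ containing
$\varrho$ whenever $\varrho \prec \sigma$. In particular, $\tau_0$ is
the largest linear subspace of every $\tau_\sigma$.

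Set $U_\sigma := \Spec \KK[\tau_\sigma^\vee \cap M]$. Glue these affine
toric varieties along all common faces of the cones $\tau_\sigma$. We
obtain a toric prevariety $\b{Y}$ with big torus $T/S_{\tau_0}$ and an
$H$-invariant toric morphism $p \colon X \to \b{Y}$.

Let $\sim$ be the equivalence relation on $\Delta$ generated by the
pairs $\varrho \prec \sigma$ with $\tau_\varrho = \tau_\sigma$. For
$t \in T$, the fibre of $p$ through $t x_\sigma$ is the union of the
sets $S_{\tau_\sigma} t x_\varrho$ with $\tau_\varrho = \tau_\sigma$.
The closure relations between these sets are the face relations. So the
connected component of $t x_\sigma$ in its fibre is
\begin{equation}\label{component}
\bigcup_{\varrho \sim \sigma} S_{\tau_\sigma} \, t \, x_\varrho .
\end{equation}

By an {\it algebraic space\/} we mean a quasiseparated algebraic space
of finite type. Invariance of a map to an algebraic space is understood
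as an equality of morphisms. The aim of this section is to prove:

\begin{proposition}\label{formal}
Let $f \colon X \to Z$ be an $H$-invariant morphism to an algebraic
space. Then $f$ is $S_{\tau_0}$-invariant and constant on the
sets~{\rm (\ref{component})}. For every closed point $x \in X$, the map
$p^* \colon \Oh_{\b{Y},p(x)} \to \Oh_{X,x}$ is injective, and its image
contains $f^* \Oh_{Z,f(x)}$.
\end{proposition}

We shall use two standard facts. Let $W$ be a scheme of finite type.
\begin{itemize}
\item[(E)] If two morphisms $W \to Z$ agree on all infinitesimal
neighbourhoods of a closed point, then they agree near that point.
\item[(I)] Let $W$ be normal and let $F \subset W$ be closed and
connected. If a formal function along $F$ vanishes in $\Oh_{W,x}$ for
one closed point $x \in F$, then it is zero.
\end{itemize}
For~(E), the equalizer is a monomorphism of finite type which is \'etale
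at the point in question. For~(I), we may take $W$ affine. The
completion of $\OO(W)$ along $F$ is normal by excellence and has a
connected spectrum. So it is a domain, and Krull's intersection theorem
applies.

\begin{lemma}\label{rigid}
Let a torus $S$ act on a normal variety $V$, and let $f \colon V \to Z$
be a morphism to an algebraic space. If the morphisms $f(sx)$ and $f(x)$
agree near some point $(1,x_0)$ of $S \times V$, then $f$ is
$S$-invariant.
\end{lemma}

\begin{proof}
Let $\Omega \subset S \times V$ be the largest open set on which they
agree. We claim that it contains $\{1\} \times V$. Choose an \'etale
cover $Z' \to Z$ with $Z'$ affine. Set $V' := V \times_Z Z'$ and
$W := (S \times V') \times_Z Z'$, where the second product is formed
with $f(sx)$. The two natural maps $W \to Z'$ agree on the canonical
copy of $\{1\} \times V'$ in $W$. Over $\Omega$ they lift the same map
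to $Z$. So they agree near those points of this copy which lie over
$\Omega$, and such points are dense in the copy. As $W$ is normal and
$Z'$ is separated, the two maps agree on every connected component of
$W$ meeting the copy. Since $W \to S \times V$ is \'etale, the claim
follows.

Thus $\Omega$ meets each $S \times \{x\}$ in a dense set. Given a closed
point $(s,x)$, we find $t \in S$ such that $(t,x)$ and $(ts^{-1},sx)$
lie in $\Omega$. For $(s',x')$ near $(s,x)$ this gives
$f(s'x') = f(tx') = f(x')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{formal}]
First we define weights. Let $S \subset T$ be a subtorus such that
$f \vert_{V(\sigma)}$ is $S$-invariant, and let $x \in V(\sigma)$ be a
closed point. Then $(s,x') \mapsto f(sx')$ is constant on
$S \times \{x\}$. So every $g \in \Oh_{Z,f(x)}$ has an expansion
\begin{equation}\label{expansion}
g(f(sx')) = \sum_u \chi^u(s) \, g_u(x'), \qquad g_u \in \Oh_{X,x}.
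\end{equation}
Here $u$ runs through the characters of $S$, and the sum is finite
modulo each power of the maximal ideal. We call $u$ a {\it weight\/} if
$g_u \ne 0$ for some $g$.

The weights do not depend on $x \in V(\sigma)$. To see this, take an
affine \'etale cover $Z' \to Z$, and let $F$ be the inverse image of
$V(\sigma)$ in $X \times_Z Z'$. The map $S \times F \to F \to Z'$
extends uniquely to a lifting of $f(sx')$ on all infinitesimal
neighbourhoods of $S \times F$. Hence, for $g \in \OO(Z')$, the
coefficients $g_u$ are formal functions along $F$. These $g$ suffice to
detect the weights, and~(I) shows that the set of weights is locally
constant.

For a subtorus $S' \subset S$, the weights of $S'$ are precisely the
restrictions of those of $S$. In fact, the coefficient of a character
$u'$ of $S'$ at the point $s_0 x$ is the translate of
$\sum \chi^u(s_0) g_u$, summed over all $u$ restricting to $u'$. If this
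vanishes for every $s_0 \in S$, then so does each of these $g_u$.

Call a cone $\tau$ {\it admissible for $\sigma$\/} if
$f \vert_{V(\sigma)}$ is $S_\tau$-invariant and all its weights are
nonnegative on $\tau$. The cone $L$ is admissible because $f$ is
$H$-invariant. The cone $\sigma$ is admissible because $S_\sigma$ fixes
$V(\sigma)$ pointwise and has weights in $\sigma^\vee$ on
$\OO(X_\sigma)$. By the two preceding paragraphs, sums of admissible
cones are admissible, and a cone admissible for $\varrho \prec \sigma$
is admissible for $\sigma$. So step~(A) preserves admissibility.

To treat step~(B), let $\tau \supset \sigma$ be admissible for $\sigma$,
and let $\delta$ be the smallest face of $\tau$ containing
$\varrho \prec \sigma$. Restrict~(\ref{expansion}), for $S = S_\tau$, to
$V(\varrho)$. Since $S_\varrho$ acts trivially there, only weights
vanishing on $\varrho$ survive. They are nonnegative on $\tau$, so they
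vanish on $\delta$. By~(E), we have $f(sx') = f(x')$ near $(1,x)$ in
$S_\delta \times V(\varrho)$. Lemma~\ref{rigid} shows that
$f \vert_{V(\varrho)}$ is $S_\delta$-invariant. Its weights can be
computed at $x$, and hence are nonnegative on $\delta$. So $\delta$ is
admissible for $\varrho$.

We conclude that $\tau_\sigma$ is admissible for $\sigma$, for all
$\sigma \in \Delta$. This proves the first assertion. For the second,
let $x \in O_\sigma$ and $S := S_{\tau_\sigma}$. Choose a splitting
$T = S \times T'$, and let $M_S$ be the character lattice of $S$. Then
$X_\sigma$ and $U_\sigma$ both split off the factor $T'$; let $t$ be the
$T'$-coordinate of $x$. The ideal of the closed set $Sx \subset X_\sigma$
is $M_S$-homogeneous. So a formal function along $Sx$ can be written
uniquely as
$$ \sum_{u \in \sigma^\vee \cap M_S} \chi^u a_u,
   \qquad a_u \in \Oh_{T',t}. $$
Because of $\sigma^\circ \subset \tau_\sigma^\circ$, the point $p(x)$ is
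the $S$-fixed point of $U_\sigma$ over $t$. Thus $\Oh_{\b{Y},p(x)}$ is
the ring of all such series with exponents in $\tau_\sigma^\vee$.
By~(I), it embeds into $\Oh_{X,x}$. As $f$ is constant on $Sx$, each
$f^*g$ is a formal function along $Sx$, and its terms are
$\chi^u a_u = g_u$. By admissibility, they vanish for
$u \notin \tau_\sigma^\vee$.
\end{proof}

\section{Categorical quotients of toric varieties}\label{sec6}

We keep the notation of Section~\ref{sec5}. For $\sigma \in \Delta$, let
$\Delta(\sigma)$ be the smallest subfan of $\Delta$ which contains
$\sigma$ and is a union of classes of $\sim$. For
$\varrho \in \Delta(\sigma)$, the cone $\tau_\varrho$ is a face of
$\tau_\sigma$.

\begin{theorem}\label{toric}
For the action of a subtorus $H$ on a toric variety $X$, the following
are equivalent:
\begin{enumerate}
\item There is a categorical quotient among all schemes.
\item There is a categorical quotient among prevarieties.
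\item There is a categorical quotient among algebraic spaces.
\item For every $\sigma \in \Delta$, one has:
\begin{itemize}
\item[(a)] $\tau_\sigma$ is the union of the cones $\varrho + \tau_0$
with $\varrho \in \Delta(\sigma)$;
\item[(b)] any two $\varrho, \varrho' \in \Delta(\sigma)$ with
$\tau_\varrho = \tau_{\varrho'}$ satisfy $\varrho \sim \varrho'$.
\end{itemize}
\end{enumerate}
In this case the three quotients coincide. The quotient space is a toric
prevariety with affine charts $U_\sigma$ and with one orbit for each
class of $\sim$.
\end{theorem}

Condition~(a) is a local form of the curve lifting criterion
of~\cite{AH3} and~\cite{AC}. In the proof we need the following special
case of a descent theorem of Rydh~\cite[Theorem~7.4]{Ry}. The hypotheses
below ensure that $\pi$ is weakly normal and universally subtrusive in
his terminology.

\begin{proposition}\label{rydh}
Let $\pi \colon X \to Y$ be a universally submersive morphism of
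prevarieties, where $Y$ is normal and $\KK(Y)$ is algebraically closed
in $\KK(X)$. A morphism from $X$ to an algebraic space whose two
pullbacks to $X \times_Y X$ agree factors uniquely through $\pi$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{toric}]
By Corollary~\ref{fingen}, (i) and~(ii) are equivalent and define the
same quotient. We show that (iv) implies (ii) and~(iii), and then that
each of these implies~(iv).

Assume~(iv). By~(a), a relative interior point of a face of
$\tau_\sigma$ lies in $\varrho^\circ + \tau_0$ for some
$\varrho \in \Delta(\sigma)$, and then this face is $\tau_\varrho$.
Together with~(b), this shows that $\varrho \mapsto \tau_\varrho$ is a
bijection from the classes in $\Delta(\sigma)$ to the faces of
$\tau_\sigma$. It takes the classes in $\Delta(\varrho)$ to the faces of
$\tau_\varrho$. Therefore we can glue $U_\sigma$ and $U_{\sigma'}$ along
the $U_\varrho$ with
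$\varrho \in \Delta(\sigma) \cap \Delta(\sigma')$. We obtain a toric
prevariety $Y$, and $p$ factors into $\pi \colon X \to Y$ and a local
isomorphism $Y \to \b{Y}$. The closed fibres of $\pi$ are the connected
sets~(\ref{component}).

The map $\pi$ is universally submersive. Indeed, let
$P \colon N \to N'$ be the quotient by $\tau_0 \cap N$. By~(a), the cone
$P(\tau_\sigma)$ has a simplicial subdivision each of whose cones
$\delta$ lies in some $P(\varrho)$ with $\varrho \in \Delta(\sigma)$.
For each $\delta$, choose a rational linear section of $P$ mapping
$\delta$ into $\varrho$. These sections are integral on a sublattice of
finite index in $N'$. With this lattice, the subdivision defines a
proper surjective toric morphism onto $U_\sigma$ which lifts to $X$ on
each affine chart. This proves our claim.

Let $f \colon X \to Z$ be an $H$-invariant morphism to an algebraic
space. By Proposition~\ref{formal}, it maps a closed fibre
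$F = \pi^{-1}(y)$ to a point $z$, and for each closed $x \in F$ there is
a unique local homomorphism $h_x \colon \Oh_{Z,z} \to \Oh_{Y,y}$ with
$f^* = \pi^* \circ h_x$ at $x$. Apply~(I) to the formal functions
$f^*g - \pi^* h_x(g)$ along $F$. It follows that $h_x$ does not depend
on $x$. So the two pullbacks of $f$ to $X \times_Y X$ agree on the
infinitesimal neighbourhoods of all closed points, and by~(E) they are
equal. Proposition~\ref{rydh} shows that $\pi$ is a quotient as in~(ii)
and~(iii).

Conversely, let $\pi \colon X \to Y$ be a quotient as in~(ii) or~(iii).
The proofs of Lemmas~\ref{doubling} and~\ref{submersive} apply without
change to algebraic spaces. So $\pi$ is submersive with connected
fibres. Moreover, $\pi$ lifts to a dominant invariant morphism to the
normalization of $Y_{\rm red}$. By the universal property, the map from
this normalization to $Y$ has a dominant section. Hence $Y$ is normal.

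Write $p = e \circ \pi$. Proposition~\ref{formal}, applied to $\pi$,
shows that the fibres of $\pi$ are the sets~(\ref{component}) and that
$\dim Y \le \dim \b{Y}$. It also gives, for each closed $y \in Y$, a
left inverse of
$$ e^* \colon \Oh_{\b{Y},e(y)} \to \Oh_{Y,y}. $$
As $\Oh_{Y,y}$ is a domain, this surjective left inverse is an
isomorphism for reasons of dimension. Thus $e$ is \'etale.

Fix $\sigma$, and let $X' \subset X$ be the open toric subvariety
defined by $\Delta(\sigma)$. It is a union of fibres of $\pi$. So
$Y' := \pi(X')$ is open in $Y$, and $e$ maps it to $U_\sigma$. Let
$\delta$ be a face of $\tau_\sigma$. The corresponding orbit closure in
$U_\sigma$ is normal, and hence so is its inverse image in $Y'$. In
particular, the irreducible components of this inverse image are
pairwise disjoint. They are the closures of the sets $\pi(O_\varrho)$,
one for each class in $\Delta(\sigma)$ with $\tau_\varrho = \delta$. By
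the definition of $\Delta(\sigma)$, each of these closures contains
$\pi(O_\sigma)$. So there is at most one such class, which proves~(b).

Consequently, the \'etale map $Y' \to U_\sigma$ is injective, and hence
an open embedding. Its image is $T$-invariant and contains the closed
orbit, so it is an isomorphism. Therefore $p \colon X' \to U_\sigma$ is
submersive.

Suppose that $v \in \tau_\sigma$ lies in none of the cones listed
in~(a). Let $S \subset T$ be the subtorus given by $\tau_0 + \QQ v$. As
$v \notin \tau_0$, the curve $p(S)$ is not closed in $U_\sigma$. The
closure of $S$ in $X'$ meets $O_\varrho$ only if $\varrho^\circ$
contains a vector $l + cv$ with $l \in \tau_0$. Here $c<0$ is impossible
since $-v \notin \tau_\sigma$, and $c>0$ is excluded by the choice of
$v$. So $c = 0$ and $\tau_\varrho = \tau_0$. Thus $p$ maps the closure
of $S$ into the big torus, and hence into $p(S)$. On the other hand, the
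inverse image of $p(S)$ in $X'$ is the union of the sets $Sx_\varrho$
with $\tau_\varrho = \tau_0$, and these lie in the closure of $S$. So
this inverse image is closed, contradicting submersivity. This
proves~(a).
\end{proof}

We illustrate the criterion by three actions on the open subset
$X \subset \KK^5$ whose fan has the maximal cones
$$ \sigma_1 := \cone(e_1,e_2,e_5), \qquad
   \sigma_2 := \cone(e_3,e_4,e_5). $$
In each case, $L$ is the kernel of a linear map $P$, and we describe the
cones $\tau_\sigma$ by their images under $P$.

\begin{example}
Let $P$ send $e_1, \ldots, e_5$ to
$(1,0)$, $(1,2)$, $(2,1)$, $(0,1)$, $(1,1)$. The last vector is interior
to both $P(\sigma_i)$. The procedure assigns the positive quadrant to
all cones except $0$ and the rays through $e_1$ and $e_4$, and these
cones form a single class. Conditions~(a) and~(b) hold, so
$$ X \to \KK^2, \qquad
   z \mapsto (z_1 z_2 z_3^2 z_5, \; z_2^2 z_3 z_4 z_5) $$
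is a categorical quotient in all three categories. It identifies the two
closed $H$-orbits $O_{\sigma_1}$ and $O_{\sigma_2}$, and so is not a
good quotient.
\end{example}

\begin{example}
Let the images be $(1,0,1)$, $(-1,0,1)$, $(0,1,1)$, $(0,-1,1)$,
$(0,0,1)$. Then $\tau_0 = L$, and $P(\tau_{\sigma_1})$ is a cone over a
square. The cones $P(\sigma_i)$ cover only its diagonals. So~(a) fails,
and there is no quotient.
\end{example}

\begin{example}
Let the images be $(1,0)$, $(0,1)$, $(1,0)$, $(0,1)$, $(1,1)$. Then~(a)
holds and $\sigma_1 \sim \sigma_2$. The rays through $e_1$ and $e_3$
both belong to $\Delta(\sigma_1)$ and are assigned the same cone, but
they are not equivalent. So~(b) fails, and again there is no quotient.
\end{example}

\section{An open problem}\label{sec7}

Theorem~\ref{main} holds for every normal $G$-prevariety. However, we
have shown the first half of its condition to be automatic only if the
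space $C$ has finite dimension. A positive answer to the following
question would make the obstruction purely topological in all cases.

\begin{problem}
Does every normal $G$-prevariety have a greatest coherent family?
\end{problem}

\end{document}
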